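\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Bilinear Bochner-Riesz means and the beta integral]{Bilinear Bochner-Riesz means and the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}
\keywords{Bilinear Bochner-Riesz means; beta integral; square functions}

\begin{document}

\begin{abstract}
Bernicot, Grafakos, Song, and Yan proved that the bilinear multiplier $(1-|\xi|^2-|\eta|^2)_+^\delta$ maps $L^2\times L^2$ to $L^1$ when $\delta>0$ and not when $\delta=0$. We give a short proof of this theorem. The bound follows from Euler's beta integral, Plancherel's identity, and the Cauchy-Schwarz inequality. The symbol is neither decomposed nor expanded, and the constant is explicit and independent of the dimension. We also derive their three other principal estimates from one pointwise inequality, without Bessel functions or restriction theorems.
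\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ and $G$ be square integrable functions on the $n$-torus. One may try to recover the integrable function $FG$ from the two Fourier series as the limit, when $R\to\infty$, of
\begin{equation}\label{torus}
\sum_{m,k\in\mathbb Z^n}\Big(1-\frac{|m|^2+|k|^2}{R^2}\Big)_+^\delta\,\widehat F(m)\,\widehat G(k)\,e^{2\pi i(m+k)\cdot x}.
\end{equation}
The Euclidean form of this question concerns the operator
\begin{equation}\label{def}
S^\delta(f,g)(x)=\iint_{\R^{2n}}(1-|\xi|^2-|\eta|^2)_+^\delta\,\widehat f(\xi)\,\widehat g(\eta)\,e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\end{equation}
The main theorem of Bernicot, Grafakos, Song, and Yan \cite[Theorem 4.7]{BGSY} says that $S^\delta$ maps $L^2\times L^2$ to $L^1$ for every $\delta>0$, while $S^0$ does not. Our purpose is to simplify its proof.

The known proofs separate the variables $\xi$ and $\eta$, and we list them according to how this is done.

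\begin{itemize}
\item {\it Fourier series in $|\eta|$} (Bernicot, Grafakos, Song, and Yan \cite{BGSY}.) The coefficients are controlled by a fractional Sobolev norm of the symbol. That norm is estimated by means of Bessel asymptotics and complex interpolation.

\item {\it Discrete square functions} (Jeong, Lee, and Vargas \cite{JLV}.) The symbol is decomposed dyadically near the sphere. A further decomposition reduces each piece to sums of products of linear multipliers, to which the Cauchy-Schwarz inequality is applied.

\item {\it The Stein-Weiss identity} (Jotsaroop and Shrivastava \cite{JS}.) The symbol is decomposed dyadically in $1-|\xi|^2$. A beta integral from \cite[p.~278]{SW} then bounds each piece by a product of square functions. This method also handles the maximal operator.

\item {\it Fourier series in $|\xi|^2+|\eta|^2$} (Honz\'{\i}k and Male\v{c}ek \cite{HM}.) This is the shortest earlier proof known to us. The symbol is cut in two. The outer part is expanded in a series whose coefficients are estimated by repeated integration by parts, and the inner part is treated by the multilinear H\"ormander theorem.
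\end{itemize}

Our argument is closest to \cite{JS}, to which the use of a beta integral followed by the Cauchy-Schwarz inequality is due. We observe that the beta integral may be applied to the whole symbol, with both exponents equal to $(\delta-1)/2$. The hypothesis $\delta>0$ then enters as the convergence of $\int_0^1u^{\delta-1}du$, and nothing else is left to estimate. In particular, there are no cut-offs and no Fourier coefficients.

We prove all four estimates singled out in the introduction of \cite{BGSY}. The main theorem comes first, and its proof is independent of the others. For $n\ge2$ the statements are these:

\begin{itemize}
\item $S^\delta:L^2\times L^2\to L^1$ for $\delta>0$, with failure at $\delta=0$. (Theorem \ref{main}.)
\item $S^\delta:L^{p_1}\times L^{p_2}\to L^p$ for $1\le p_1,p_2\le2$, $1/p=1/p_1+1/p_2$, and $\delta>n(1/p-1)$. (Theorem \ref{small}.)
\item $S^\delta:L^2\times L^\infty\to L^2$ for $\delta>\frac{n-1}2$. (Theorem \ref{infty}(i).)
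\item $S^\delta:L^1\times L^\infty\to L^1$ for $\delta>\frac n2$. (Theorem \ref{infty}(ii).)
\end{itemize}

The second statement contains \cite[Theorem 4.3]{BGSY}; in this stronger form it is due to Liu and Wang \cite{LW}.

\section{Notation and a preliminary identity}

\subsection{Notation}
The Fourier transform is $\widehat f(\xi)=\int_{\R^n}f(x)e^{-2\pi ix\cdot\xi}dx$. For real $a$ we set $r_+^a=r^a$ if $r>0$ and $r_+^a=0$ if $r\le0$. Unless otherwise stated, $f$ and $g$ are Schwartz functions on $\R^n$. The constants implicit in $\lesssim$ depend only on $n$, $\delta$, $\eps$, and the Lebesgue exponents.

\subsection{The beta integral}

\begin{lemma}\label{beta}
For $a>-1$ and $s,t\ge0$ we have
\[
(1-s-t)_+^{2a+1}=\frac{\Gamma(2a+2)}{\Gamma(a+1)^2}\int_0^1(u-s)_+^a\,(1-u-t)_+^a\,du .
\]
\end{lemma}

\noindent{\bf Proof.} The integrand vanishes unless $s<u<1-t$, so both sides are zero when $s+t\ge1$. Otherwise, substitute $u=s+(1-s-t)\theta$ and use $\int_0^1\theta^a(1-\theta)^ad\theta=\Gamma(a+1)^2/\Gamma(2a+2)$. \hfill$\Box$

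\section{The point $(2,2,1)$}

\begin{theorem}\label{main}
Let $n\ge1$. For every $\delta>0$,
\begin{equation}\label{bound}
\|S^\delta(f,g)\|_1\le\frac{\Gamma(\delta)}{\Gamma(\frac{\delta+1}2)^2}\,\|f\|_2\|g\|_2 .
\end{equation}
The operator $S^0$ is not bounded from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$.
\end{theorem}

\noindent{\bf Proof.} Let $a=(\delta-1)/2$ and $c=\Gamma(\delta+1)/\Gamma(\frac{\delta+1}2)^2$. For $0<u<1$ define
\[
\widehat{A_uf}(\xi)=(u-|\xi|^2)_+^a\,\widehat f(\xi).
\]
Lemma \ref{beta} with $s=|\xi|^2$ and $t=|\eta|^2$ turns \eqref{def} into
\[
S^\delta(f,g)(x)=c\int_0^1A_uf(x)\,A_{1-u}g(x)\,du .
\]
Fubini's theorem applies here because the integrand in the lemma is nonnegative and \eqref{def} converges absolutely. By Plancherel's identity,
\[
\int_0^1\|A_uf\|_2^2\,du=\int_{\R^n}|\widehat f(\xi)|^2\int_0^1(u-|\xi|^2)_+^{\delta-1}\,du\,d\xi\le\frac1\delta\|f\|_2^2,
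\]
and likewise for $g$. The Cauchy-Schwarz inequality in $(x,u)$ gives $\|S^\delta(f,g)\|_1\le(c/\delta)\|f\|_2\|g\|_2$, which is \eqref{bound}.

For $\delta=0$ we blow up the ball to a half-space, as in \cite{BGSY}. Let $\phi(x)=e^{-\pi|x|^2}$, fix $v\in\R^n$ with $|v|^2=1/2$, and put $f_\eps(x)=e^{2\pi iv\cdot x}\phi(\eps x)$. A change of variables gives $S^0(f_\eps,f_\eps)(x)=e^{4\pi iv\cdot x}F_\eps(\eps x)$, where
\[
F_\eps(x)=\iint_{2v\cdot(\xi+\eta)+\eps(|\xi|^2+|\eta|^2)<0}\phi(\xi)\phi(\eta)\,e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
If $S^0$ were bounded with norm $C$, then $\|F_\eps\|_1\le C\eps^n\|f_\eps\|_2^2=C\|\phi\|_2^2$. As $\eps\to0$, dominated convergence shows that $F_\eps$ tends pointwise to the inverse Fourier transform $F$ of $\chi_{\{v\cdot\zeta<0\}}(\phi*\phi)(\zeta)$. By Fatou's lemma $F\in L^1$, so $\chi_{\{v\cdot\zeta<0\}}(\phi*\phi)$ agrees almost everywhere with a continuous function. This is impossible, since $\phi*\phi$ is continuous and strictly positive. \hfill$\Box$

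\section{Bounds at other points}

In this section $n\ge2$. Away from $L^2$ we need information about kernels, so we separate the variables with Gaussians.

\subsection{A pointwise inequality}
Let $\delta>0$ and write $z=1+it$, $t\in\R$. Since $\int_0^\infty e^{-zr}r^\delta dr=\Gamma(\delta+1)z^{-1-\delta}$ is integrable in $t$, Fourier inversion for the continuous function $e^{-r}r_+^\delta$ yields Laplace's formula
\[
r_+^\delta=\frac{\Gamma(\delta+1)}{2\pi}\int_\R e^{zr}z^{-1-\delta}\,dt,\qquad r\in\R .
\]
Let $H_zf=h_z*f$, where
\[
h_z(x)=(\pi/z)^{n/2}e^{-\pi^2|x|^2/z},\qquad \widehat{h_z}(\xi)=e^{-z|\xi|^2}.
\]
Taking $r=1-|\xi|^2-|\eta|^2$ and using Fubini's theorem, we obtain
\begin{equation}\label{laplace}
S^\delta(f,g)=\frac{\Gamma(\delta+1)}{2\pi}\int_\R e^zz^{-1-\delta}\,H_zf\,H_zg\,dt .
\end{equation}
This is a continuous counterpart of the expansion in \cite{HM}. The use of complex-time heat kernels is standard for linear spectral multipliers; see for instance \cite{DOS}. For $g\in L^\infty$ we take \eqref{laplace} as the definition of $S^\delta(f,g)$. In the ranges of Theorem \ref{infty}, the proof below shows that the integral converges absolutely almost everywhere.

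For $R=1,2,4,\dots$ let $I_R=\{t:R\le|z|<2R\}$, a set of measure at most $4R$, and put
\[
G_Rf(x)=\Big(\frac1R\int_{I_R}|H_zf(x)|^2\,dt\Big)^{1/2},\qquad k_R(x)=R^{-n/2}e^{-|x|^2/R^2}.
\]
The Cauchy-Schwarz inequality on each $I_R$ gives
\begin{equation}\label{pointwise}
|S^\delta(f,g)|\lesssim\sum_RR^{-\delta}\,G_Rf\;G_Rg .
\end{equation}

\begin{lemma}\label{square}
We have
\begin{itemize}
\item[(i)] $G_Rf\lesssim k_R*|f|$ for $f\in L^p$, $1\le p\le\infty$;
\item[(ii)] $\|G_Rf\|_p\lesssim R^{n(1/p-1/2)}\|f\|_p$ for $f\in L^p$, $1\le p\le2$;
\item[(iii)] $G_Rf(x)\lesssim R^{-1/2}\|f\|_2$ for $f\in L^2$ and every $x\in\R^n$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) Since ${\rm Re}\,(1/z)=|z|^{-2}$ and $\pi^2>4$, we have $|h_z|\le\pi^{n/2}k_R$ for $t\in I_R$.

(ii) The case $p=1$ follows from (i), because $\|k_R\|_1=(\pi R)^{n/2}$. The case $p=2$ follows from $\|H_zf\|_2\le\|f\|_2$. Now let $b(x,t)$ be measurable, with $R^{-1}\int_{I_R}|b(x,t)|^2dt\le1$ for all $x$. The linear operator
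\[
f\mapsto\frac1R\int_{I_R}H_zf(x)\,b(x,t)\,dt
\]
is dominated by $G_Rf$, and for a given $f$ it equals $G_Rf$ when $b$ is suitably chosen. The Riesz-Thorin theorem for this operator gives the remaining cases.

(iii) This is the usual proof of local smoothing for the Schr\"odinger group (cf.\ \cite{KPV}). In polar coordinates, $H_zf(x)=\int_0^\infty e^{-its}\Phi(s)\,ds$ with
\[
\Phi(s)=\tfrac12e^{-s}s^{n/2-1}\int_{\mathbb S^{n-1}}\widehat f(\sqrt s\,\omega)\,e^{2\pi i\sqrt s\,x\cdot\omega}\,d\omega .
\]
Plancherel's identity in $t$ and the Cauchy-Schwarz inequality on the sphere give
\[
\int_\R|H_zf(x)|^2dt=2\pi\int_0^\infty|\Phi(s)|^2ds\lesssim\int_{\R^n}e^{-2|\xi|^2}|\xi|^{n-2}|\widehat f(\xi)|^2d\xi .
\]
The last integral is $\lesssim\|f\|_2^2$ because $n\ge2$. \hfill$\Box$

\subsection{The range $1\le p_1,p_2\le2$}

\begin{theorem}\label{small}
Let $1\le p_1,p_2\le2$ and $1/p=1/p_1+1/p_2$. If $\delta>n(1/p-1)$, then $S^\delta$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$.
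\end{theorem}

\noindent{\bf Proof.} Since $p\le1$, inequality \eqref{pointwise}, H\"older's inequality, and Lemma \ref{square}(ii) give
\[
\|S^\delta(f,g)\|_p^p\lesssim\sum_RR^{-\delta p}\|G_Rf\|_{p_1}^p\|G_Rg\|_{p_2}^p\lesssim\sum_RR^{p(n(1/p-1)-\delta)}\|f\|_{p_1}^p\|g\|_{p_2}^p ,
\]
and the geometric series converges. \hfill$\Box$

\begin{remark}
Theorem 4.3 of \cite{BGSY} assumes $1\le p_1,p_2<2n/(n+1)$ and $\delta>n\alpha(p_1,p_2)-1$, where the index $\alpha$ of that paper can be written as
\[
\alpha(p_1,p_2)=\sum_{i=1}^2\max\Big\{\frac2{n+1},\ \frac1{p_i}-\frac{n-1}{2n}\Big\}.
\]
Taking the second entry of each maximum shows that $n\alpha(p_1,p_2)-1\ge n(1/p-1)$. Hence Theorem \ref{small} contains that result.
\end{remark}

\subsection{The points $(2,\infty,2)$ and $(1,\infty,1)$}
We reduce a bounded function to a square integrable one by the familiar device of localizing at a scale slightly larger than that of the kernel; see \cite{F,BGSY}.

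\begin{lemma}\label{local}
For $\eps>0$ and $g\in L^\infty(\R^n)$ we have
\[
\|G_Rg\|_\infty\lesssim R^{\frac{n-1}2+\eps}\|g\|_\infty,\qquad\|k_R*G_Rg\|_\infty\lesssim R^{\frac n2+\eps}\|g\|_\infty .
\]
\end{lemma}

\noindent{\bf Proof.} Assume $\|g\|_\infty=1$ and let $\rho=R^{1+\eps/n}$. Then
\begin{equation}\label{tail}
\int_{|x|\ge\rho}k_R(x)\,dx=R^{n/2}\int_{|x|\ge R^{\eps/n}}e^{-|x|^2}dx\lesssim R^{-n/2}.
\end{equation}
Fix $y\in\R^n$ and put $g_0=g\chi_{B(y,2\rho)}$, so that $\|g_0\|_2\lesssim\rho^{n/2}$. Applying Lemma \ref{square}(i) and \eqref{tail} to $g-g_0$, we find that
\[
G_Rg\lesssim G_Rg_0+1\qquad\text{on }B(y,\rho).
\]
By Lemma \ref{square}(iii), $G_Rg(y)\lesssim R^{-1/2}\rho^{n/2}+1$, which proves the first estimate.

By the Cauchy-Schwarz inequality and Lemma \ref{square}(ii) with $p=2$, we also have $\int_{B(y,\rho)}G_Rg\lesssim\rho^n$. Outside this ball we use \eqref{tail} together with the bound $G_Rg\lesssim R^{n/2}$ from Lemma \ref{square}(i). Since $k_R\le R^{-n/2}$, it follows that
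\[
(k_R*G_Rg)(y)\lesssim R^{-n/2}\rho^n+1\lesssim R^{\frac n2+\eps},
\]
which is the second estimate. \hfill$\Box$

\begin{theorem}\label{infty}
Let $n\ge2$.
\begin{itemize}
\item[(i)] $S^\delta$ maps $L^2(\R^n)\times L^\infty(\R^n)$ to $L^2(\R^n)$ for all $\delta>\frac{n-1}2$.
\item[(ii)] $S^\delta$ maps $L^1(\R^n)\times L^\infty(\R^n)$ to $L^1(\R^n)$ for all $\delta>\frac n2$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} Lemmas \ref{square} and \ref{local} give
\[
\|G_Rf\;G_Rg\|_2\le\|G_Rf\|_2\|G_Rg\|_\infty\lesssim R^{\frac{n-1}2+\eps}\|f\|_2\|g\|_\infty
\]
and, since $k_R$ is even,
\[
\|G_Rf\;G_Rg\|_1\lesssim\int(k_R*|f|)\,G_Rg=\int|f|\,(k_R*G_Rg)\lesssim R^{\frac n2+\eps}\|f\|_1\|g\|_\infty .
\]
Choose $\eps$ small and sum over $R$ in \eqref{pointwise}. \hfill$\Box$

\section{Concluding remarks}

The proof of \eqref{bound} uses no property of $|\xi|^2$ and $|\eta|^2$ except their sign. It therefore gives the same bound for the symbol $(1-\varphi(\xi)-\psi(\eta))_+^\delta$, whenever $\varphi$ and $\psi$ are nonnegative measurable functions.

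With Parseval's identity in place of Plancherel's, it also applies directly to the means \eqref{torus}, uniformly in $R$. These means converge to $FG$ when $F$ and $G$ are trigonometric polynomials. Hence they converge to $FG$ in $L^1(\mathbb T^n)$ for all $F,G\in L^2(\mathbb T^n)$ and all $\delta>0$, and no transference argument is needed.

\begin{thebibliography}{9}

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song, and L. Yan, {\it The bilinear Bochner-Riesz problem}, J. Anal. Math. {\bf 127} (2015), 179--217; arXiv:1212.4018.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, and A. Sikora, {\it Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. {\bf 196} (2002), 443--485.

\bibitem{F} C. Fefferman, {\it A note on spherical summation multipliers}, Israel J. Math. {\bf 15} (1973), 44--52.

\bibitem{HM} P. Honz\'{\i}k and M. Male\v{c}ek, {\it Boundedness of bilinear radial Fourier multipliers}, preprint (2026), arXiv:2601.09412.

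\bibitem{JLV} E. Jeong, S. Lee, and A. Vargas, {\it Improved bound for the bilinear Bochner-Riesz operator}, Math. Ann. {\bf 372} (2018), 581--609; arXiv:1711.02425.

\bibitem{JS} K. Jotsaroop and S. Shrivastava, {\it Maximal estimates for bilinear Bochner-Riesz means}, Adv. Math. {\bf 395} (2022), 108100; arXiv:2010.06843.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, {\it Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. {\bf 40} (1991), 33--69.

\bibitem{LW} H. Liu and M. Wang, {\it Boundedness of the bilinear Bochner-Riesz means in the non-Banach triangle case}, Proc. Amer. Math. Soc. {\bf 148} (2020), 1121--1130; arXiv:1712.09235.

\bibitem{SW} E. M. Stein and G. Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
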